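\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{\sc Problem}
\theoremstyle{definition}
\newtheorem{eks}[thm]{\sc Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Daug}{Daug}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clconv}{\overline{conv}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\suc}{succ}
\newcommand{\N}{\mathbb{N}}

\title[Daugavet-points and the Radon--Nikod\'ym property]{A characterization of the Radon--Nikod\'ym property by Daugavet-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

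\begin{document}
\begin{abstract}
A unit vector of a Banach space is called a Daugavet-point if its distances to the elements of any slice of the unit ball have supremum~2. We prove that a separable Banach space fails the Radon--Nikod\'ym property if and only if it has an equivalent norm whose unit ball is the closed convex hull of its Daugavet-points. This threshold is exact: for every $\theta\in(0,1)$, each infinite-dimensional separable Banach space can be renormed so that this closed convex hull contains $\theta$ times the unit ball, and the same inclusion occurs in a Lipschitz-free space isomorphic to $\ell_1$. This answers a question of Veeorg. In separable spaces without the convex point of continuity property, the Daugavet-points can even be made weakly dense in the unit ball.
\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be a unit vector of a Banach space $X$. Following Abrahamsen, Haller, Lima and Pirk \cite{AHLP}, we call $x$
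\begin{enumerate}
\item a \emph{Daugavet-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ of the unit ball $B_X$;
\item a \emph{$\Delta$-point} if this equality holds for those slices that contain $x$.
\end{enumerate}
We write $\Daug(X)$ for the set of Daugavet-points. The Daugavet property says that $\Daug(X)$ is the whole unit sphere, and it excludes the Radon--Nikod\'ym property (RNP). Veeorg discovered that a single Daugavet-point does not exclude the RNP \cite[Example~3.1]{V}, and asked what size of $\Daug(X)$ does \cite[Problem~1]{V}.

We measure size by the closed convex hull. For $\theta\in(0,1]$, a set $D\subseteq B_X$ is \emph{$\theta$-norming} if $\sup_D f\ge\theta\|f\|$ for all $f\in X^*$, or equivalently, if
$$\theta B_X\subseteq\clconv D.$$
If the $\Delta$-points form a $1$-norming set (this is the \emph{convex DLD2P} of \cite{AHLP}), then every slice of $B_X$ contains one of them and hence has diameter~2, so $X$ fails the RNP. Beyond this observation, the closest earlier results that we know of are the following.
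\begin{itemize}
\item Every infinite-dimensional Banach space can be renormed to have a $\Delta$-point (see \cite{AALMPPV}). It can be renormed to have a Daugavet-point if it has a weakly null unconditional basis (see \cite{HLPV}).
\item There are particular spaces without the Daugavet property in which the Daugavet-points are weakly dense in the unit ball: a space with a $1$-unconditional basis (see \cite[Theorem~4.7]{ALMT}) and a renorming of $L_\infty[0,1]$ (see \cite{CIL}).
\item For every $\varepsilon>0$, a space without the RNP contains a closed convex set of diameter $1$ all of whose slices have diameter greater than $1-\varepsilon$ (see \cite{SSW}).
\end{itemize}

Veeorg's problem thus leads to two questions:
\begin{itemize}
\item Is there $\theta<1$ such that a $\theta$-norming set of Daugavet-points excludes the RNP?
\item Is every failure of the RNP witnessed, in some equivalent norm, by a $1$-norming set of Daugavet-points?
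\end{itemize}
We show that the first answer is negative and that the second is positive for all separable spaces.

In Section~2, we treat separable spaces without the convex point of continuity property, and renorm them so that the Daugavet-points are weakly dense in the unit ball (see Theorem~\ref{thm_dense}). The main new tool is a way of splitting the points of a convex set so that the separating functionals are bounded and almost non-negative on all the pieces (see Lemma~\ref{lem_body}).

In Section~3, we prove the main result: \emph{a separable Banach space fails the RNP if and only if it has an equivalent norm for which $B_X=\clconv\Daug(X)$} (see Theorem~\ref{thm_main}). It extends to weakly compactly generated spaces, and it characterizes the RNP of an arbitrary Banach space through its subspaces (see Corollary~\ref{cor_nonsep}).

In Section~4, we show that for every $\theta\in(0,1)$ each infinite-dimensional separable or reflexive space can be renormed so that $\Daug(X)$ is $\theta$-norming (see Theorem~\ref{thm_theta}). We also obtain this in the canonical norm of a Lipschitz-free space isomorphic to $\ell_1$ (see Example~\ref{ex_free}). In the weak topology, on the other hand, the Daugavet-points of a space with the RNP are nowhere dense in the unit ball (see Proposition~\ref{prop_nowhere}).

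All Banach spaces are real and non-zero, and $X$ is regarded as a subspace of $X^{**}$. A \emph{slice} of a set is a non-empty intersection of it with an open half-space. The annihilator of a subspace $F\subseteq X$ is denoted by $F^\perp$. Recall that $X$ has the RNP if and only if every non-empty closed bounded convex subset has slices of arbitrarily small diameter, and that every such set then has a denting point. Moreover, $X$ has the RNP if and only if all its separable closed subspaces do (see \cite{Bourgin}). The space $X$ has the \emph{convex point of continuity property} (CPCP) if every non-empty bounded convex subset has non-empty relatively weakly open subsets of arbitrarily small diameter (see \cite{GGMS}). When we renorm, the new unit ball is called $B$, while $\|\cdot\|$ and $B_X$ keep their original meaning.

We close the introduction with two elementary lemmas, each of which is needed twice.

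\begin{lem}\label{lem_cover}
Let $A\subseteq X^{**}$ be non-empty and bounded, let $F\subseteq X^{**}$ be a finite-dimensional subspace, and let $\eta>0$. If $\dist(\xi,F)\le\eta$ for all $\xi\in A$, then some non-empty relatively weak$^*$ open subset of $A$ lies in a closed ball of radius $2\eta$.
\end{lem}

\begin{proof}
Bounded subsets of $F$ are totally bounded, so $A$ is covered by finitely many closed balls of radius $2\eta$. Take a minimal such cover. The points of $A$ that lie only in the first ball form a non-empty set. This set is relatively weak$^*$ open, because the other balls are weak$^*$ closed.
\end{proof}

\begin{lem}\label{lem_cap}
Let $x,z_1,\ldots,z_m\in X$, and let $G\subseteq X^*$ be a finite set of functionals that vanish at $x$. Assume that $c_j:=\max_{g\in G}g(z_j)\ge1$ for all $j$, and put $y_j:=x+(z_j-x)/c_j$. Then $y_j$ lies on the segment between $x$ and $z_j$, $\max_{g\in G}g(y_j)=1$, and
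$$\dist\big(x,\conv\{y_1,\ldots,y_m\}\big)\le\dist\big(x,\conv\{z_1,\ldots,z_m\}\big).$$
\end{lem}

\begin{proof}
Only the inequality needs an argument. If $\lambda_j\ge0$ have sum $1$, then $c:=\sum_j\lambda_jc_j\ge1$ and
\[\sum_j\frac{\lambda_jc_j}{c}(y_j-x)=\frac1c\sum_j\lambda_j(z_j-x).\qedhere\]
\end{proof}

\section{Weakly dense sets of Daugavet-points}
As in Bourgain's work on dentability \cite{B}, we divide the spaces without the RNP into those with and those without the CPCP. This section deals with the latter.

\begin{thm}\label{thm_dense}
Every separable Banach space without the CPCP has an equivalent norm for which the Daugavet-points are weakly dense in the unit ball.
\end{thm}

A Daugavet-point $x$ is close to averages of points $y_i\in B_X$ for which there are norm one functionals $\varphi_i$ with $\varphi_i(x)\approx1$ and $\varphi_i(y_i)\approx-1$. The affine function $(1-\varphi_i)/2$ is then about $0$ at $x$, about $1$ at $y_i$, and between $0$ and $1$ at \emph{every} $y_j$. Our task is to find such configurations before the norm is available.

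Let $C\subseteq X$ be convex. Neighbourhoods, open sets, interiors and closures in $C$ refer to the relative weak topology. For $L,\varepsilon>0$, we call $x\in C$ \emph{$(L,\varepsilon)$-splittable in $C$} if for every finite-dimensional subspace $F\subseteq X$ and every neighbourhood $W$ of $x$ in $C$ there are $y_1,\ldots,y_m\in W$ and $f_1,\ldots,f_m\in F^\perp$ of norm at most $L$ such that, for all $i$ and $j$,
\begin{equation}\label{eq_split}
\dist\big(x,\conv\{y_1,\ldots,y_m\}\big)\le\varepsilon,\qquad f_i(y_i)=1,\qquad -\varepsilon\le f_i(y_j)\le1.
\end{equation}
The proof of Theorem~\ref{thm_dense} rests on three lemmas about this notion.

\begin{lem}\label{lem_glue}
Let $\varepsilon\le1$. Every point in the closure in $C$ of the set of $(L,\varepsilon)$-splittable points is $(L,2\varepsilon)$-splittable.
\end{lem}

\begin{proof}
Let $x$ be such a point, $F$ a finite-dimensional subspace and $W$ an open neighbourhood of $x$. By Mazur's theorem there are $(L,\varepsilon)$-splittable points $x_1,\ldots,x_n\in W$ with $\dist(x,\conv\{x_1,\ldots,x_n\})\le\varepsilon$. We split them one after another. For $x_k$ we use the subspace spanned by $F$, by $x_1,\ldots,x_n$ and by all points obtained so far, and the set
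$$\{y\in W\colon |f(y)|<\varepsilon\text{ for every functional $f$ obtained so far}\}.$$
This set is a neighbourhood of $x_k$, since those functionals vanish at $x_k$.

A functional from one of the $n$ splittings vanishes at the points of the earlier ones, and has modulus less than $\varepsilon$ at the points of the later ones. Hence the union of the splittings satisfies \eqref{eq_split} with $2\varepsilon$ in place of $\varepsilon$.
\end{proof}

Suppose now that $X$ fails the CPCP. Then there are a non-empty convex set $C\subseteq B_X$ and $\eta>0$ such that all non-empty open subsets of $C$ have diameter greater than $4\eta$. By Lemma~\ref{lem_cover}, for every finite-dimensional subspace $F\subseteq X$,
\begin{equation}\label{eq_far}
\{z\in C\colon\dist(z,F)>\eta\}\text{ is dense in }C.
\end{equation}
For $t,\gamma\in(0,1/2]$, let $R(t,\gamma)$ be the set of all $x\in C$ such that for every finite-dimensional subspace $F$ and every neighbourhood $W$ of $x$ there are $z,z'\in W$ with
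$$\dist(z,F)>\eta\qquad\text{and}\qquad\|x-tz-(1-t)z'\|\le\gamma t.$$
Informally, a long step from $x$ to $z$ can be balanced by a short step in almost the opposite direction. We have
\begin{equation}\label{eq_mono}
R(t,\gamma)\subseteq R(s,\gamma)\qquad\text{for }0<s<t.
\end{equation}
Indeed, we may take $W$ convex. Then the point $z''$ defined by $(1-s)z''=\frac st(1-t)z'+(1-\frac st)x$ belongs to $W$, and $x-sz-(1-s)z''=\frac st\big(x-tz-(1-t)z'\big)$.

The next lemma shows that both the presence and the absence of such balancing steps lead to splittings.

\begin{lem}\label{lem_two}
Let $t,\gamma\in(0,1/2]$.
\begin{enumerate}[label={(\arabic*)}]
\item Every interior point of $R(t,\gamma)$ is $(1/\eta,2\gamma)$-splittable in $C$.
\item Every point of $C\setminus R(t,\gamma)$ is $(6/\gamma,12t/\gamma)$-splittable in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Let $x$ be an interior point of $R(t,\gamma)$. By \eqref{eq_mono} we may decrease $t$ so that $3t/\eta<\gamma$. Fix $F$ and $W$. Put $x_0:=x$ and choose an open set $W_0$ with $x_0\in W_0\subseteq W\cap R(t,\gamma)$.

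Suppose that we have points $y_1,\ldots,y_{i-1}$, an open set $W_{i-1}\subseteq W_0$ and a point $x_{i-1}\in W_{i-1}$. Let $F_i$ be spanned by $F$ and $x_{i-1},y_1,\ldots,y_{i-1}$. Since $x_{i-1}\in R(t,\gamma)$, there are $y_i,x_i\in W_{i-1}$ with $\dist(y_i,F_i)>\eta$ and
\begin{equation}\label{eq_step}
\|x_{i-1}-ty_i-(1-t)x_i\|\le\gamma t.
\end{equation}
Choose $f_i\in F_i^\perp$ with $f_i(y_i)=1$ and $\|f_i\|\le1/\eta$. By \eqref{eq_step},
$$\|x_i-x_{i-1}\|\le t\|x_i-y_i\|+\gamma t\le3t,$$
and so $|f_i(x_i)|\le3t/\eta<\gamma$. Thus $W_i:=\{y\in W_{i-1}\colon|f_i(y)|<\gamma\}$ contains $x_i$, and the induction continues.

We have $f_i(y_j)=0$ for $j<i$ and $|f_i(y_j)|<\gamma$ for $j>i$. Iterating \eqref{eq_step} gives
$$\Big\|x-\sum_{i=1}^mt(1-t)^{i-1}y_i-(1-t)^mx_m\Big\|\le\gamma t\sum_{i=1}^m(1-t)^{i-1}\le\gamma.$$
Replacing $x_m$ by $y_m$ adds an error of at most $2(1-t)^m$. For large $m$ we therefore obtain \eqref{eq_split} with $\varepsilon=2\gamma$.

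(2). Let $x\in C\setminus R(t,\gamma)$, and fix $F$ and $W$. We are free to enlarge $F$ and to shrink $W$. So we may assume that $x\in F$, that $W$ is open and convex, and that
\begin{equation}\label{eq_notR}
\|x-tz-(1-t)z'\|>\gamma t\qquad\text{whenever }z,z'\in W\text{ and }\dist(z,F)>\eta.
\end{equation}
Choose a finite set $H\subseteq B_{X^*}$ with $\|v\|\le2\max_{h\in H}|h(v)|$ for all $v\in F$. Shrink $W$ once more so that $|h(w-x)|<\gamma t/4$ for all $w\in W$ and $h\in H$. For $w\in W$ and $v\in F$ we then have $\|v\|\le2\|w-x-v\|+\gamma t/2$. Since $x\in F$, it follows that
\begin{equation}\label{eq_modF}
\|w-x\|\le3\dist(w,F)+\gamma t/2\qquad\text{for all }w\in W.
\end{equation}

Let $z\in W$ with $\dist(z,F)>\eta$. By \eqref{eq_notR} and \eqref{eq_modF}, the convex subset $tz+(1-t)W$ of $W$ has distance at least $\gamma t/6$ from $F$. The Hahn--Banach theorem gives $g_z\in F^\perp$ with $\|g_z\|\le6/\gamma$ and
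$$tg_z(z)+(1-t)g_z(w)\ge t\qquad\text{for all }w\in W.$$
Taking $w=x$ shows that $g_z(z)\ge1$. Since $g_z(z)\le6/\gamma$ and $t\le1/2$, we also get $g_z\ge-12t/\gamma$ on the whole of $W$.

By \eqref{eq_far} and Mazur's theorem, there are such points $z_1,\ldots,z_m$ whose convex hull is within $12t/\gamma$ of $x$. Apply Lemma~\ref{lem_cap} with $G=\{g_{z_1},\ldots,g_{z_m}\}$ to obtain $y_1,\ldots,y_m\in W$, and choose $f_i\in G$ with $f_i(y_i)=1$. Then \eqref{eq_split} holds with $\varepsilon=12t/\gamma$.
\end{proof}

\begin{lem}\label{lem_body}
If $X$ fails the CPCP, then there are $L>0$ and a non-empty bounded, convex, symmetric and norm open set $K\subseteq X$ all of whose points are $(L,\varepsilon)$-splittable in $K$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
Let $U_\gamma$ be the union of the interiors of the sets $R(t,\gamma)$, $t\in(0,1/2]$. If $U_\gamma$ is dense in $C$ for every $\gamma$, put $C_0:=C$ and $L:=1/\eta$. By Lemmas \ref{lem_two}(1) and~\ref{lem_glue}, all points of $C_0$ are $(L,4\gamma)$-splittable for every $\gamma\in(0,1/2]$.

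Otherwise there are $\gamma$ and a non-empty open convex subset $C_0$ of $C$ that is disjoint from $U_\gamma$. Put $L:=6/\gamma$. For every $t$, the set $C_0$ lies in the closure of $C\setminus R(t,\gamma)$. By Lemmas \ref{lem_two}(2) and~\ref{lem_glue}, all points of $C_0$ are $(L,24t/\gamma)$-splittable for every sufficiently small $t$.

In both cases $C_0$ is open in $C$, so its points are $(L,\varepsilon)$-splittable in $C_0$ for every $\varepsilon>0$. Set
$$K:=C_0-C_0+\{x\in X\colon\|x\|<1\}.$$
Any $x\in K$ can be written as $c+v$ with $c\in C_0$ and $C_0+v\subseteq K$. To split $x$ in $K$, add $v$ to the given finite-dimensional subspace, split $c$ in $C_0$, and translate the resulting points by $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dense}]
Let $K$ and $L$ be as in Lemma~\ref{lem_body}, and let $Q$ be a countable norm dense subset of $K$. Let $(x_n,k_n)_{n\in\N}$ be a sequence in which every element of $Q\times\{0,1,2,\ldots\}$ occurs infinitely often. We construct finite sets $A_n\subseteq K$ and $\Phi_n\subseteq X^*$. The functionals created at the steps with $k_n=0$ are listed, in order of creation, as $\psi_1,\psi_2,\ldots$

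At step $n$, let $F_n$ be the span of $\{x_n\}\cup A_1\cup\cdots\cup A_{n-1}$, and let
$$W_n:=\big\{y\in K\colon|\varphi(y)|<1\text{ and }|\varphi(y-x_n)|<1/n\text{ for all }\varphi\in\Phi_1\cup\cdots\cup\Phi_{n-1}\big\}.$$
If $x_n\notin W_n$, or if $k_n\ge1$ and $\psi_{k_n}$ has not been created yet, put $A_n=\Phi_n=\emptyset$. Otherwise $W_n$ is a convex neighbourhood of $x_n$ in $K$, and there are two cases.

\emph{Case $k_n=0$.} For every $(h_1,\ldots,h_n)\in(B_{X^*})^n$, splittability gives $z\in W_n$ and $g\in F_n^\perp$ with $\|g\|\le L$, $g(z)=1$ and $\max_l|h_l(z-x_n)|<1/n$. The last condition is weak$^*$ open in $(h_1,\ldots,h_n)$. By compactness, as in Kaplansky's theorem on weak closures, finitely many pairs $(z_j,g_j)$ serve all $n$-tuples. Let $\Phi_n$ consist of the functionals $\pm g_j$, and let $A_n\subseteq W_n$ consist of the points given by Lemma~\ref{lem_cap} for $x=x_n$ and $G=\Phi_n$. Then
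\begin{gather}
\max_{\varphi\in\Phi_n}|\varphi(y)|=\max_{\varphi\in\Phi_n}\varphi(y)=1\qquad\text{for all }y\in A_n,\label{eq_first}\\
\min_{y\in A_n}\max_{l\le n}|h_l(y-x_n)|<1/n\qquad\text{for all }h_1,\ldots,h_n\in B_{X^*}.\label{eq_kapl}
\end{gather}

\emph{Case $k_n\ge1$.} Write $\psi=\psi_{k_n}$. Take $y_1,\ldots,y_m\in W_n$ and $f_1,\ldots,f_m\in F_n^\perp$ of norm at most $L$ that satisfy \eqref{eq_split} with $x=x_n$ and $\varepsilon=1/n$. Let $A_n:=\{y_1,\ldots,y_m\}$, and let $\Phi_n$ consist of the functionals
$$\varphi_i:=\frac{n}{n+3}\Big(\psi-\big(1+\psi(x_n)\big)f_i\Big).$$
Since $|\psi(x_n)|<1$, the number $\psi(x_n)-(1+\psi(x_n))f_i(y_j)$ lies in $[-1,1+2/n]$, and it equals $-1$ if $i=j$. As $|\psi(y_j-x_n)|<1/n$, we obtain
\begin{equation}\label{eq_second}
|\varphi_i(y_j)|\le1\qquad\text{and}\qquad\varphi_i(y_i)\le-\frac{n-1}{n+3}.
\end{equation}

This completes the construction. Let $\Phi:=\bigcup_n\Phi_n$ and
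$$B:=\big\{x\in\overline K\colon|\varphi(x)|\le1\text{ for all }\varphi\in\Phi\big\}.$$
All elements of $\Phi$ have norm at most $3L$, so $B$ is the unit ball of an equivalent norm.

We check that $A_n\subseteq B$ for every $n$. Let $y\in A_n$ and $\varphi\in\Phi_p$. If $p<n$, then $|\varphi(y)|<1$ because $y\in W_n$. If $p=n$, then $|\varphi(y)|\le1$ by \eqref{eq_first} or \eqref{eq_second}. If $p>n$ and $k_p=0$, then $\varphi(y)=0$ because $y\in F_p$. These cases show in particular that $|\psi_k(y)|\le1$ for all $k$. Finally, if $p>n$ and $k_p\ge1$, then $|\varphi(y)|=\frac{p}{p+3}|\psi_{k_p}(y)|\le1$.

Let $Q_0$ be the intersection of $Q$ with the norm interior of $B$. This interior is contained in $K$, so $Q_0$ is norm dense in $B$. Moreover, $x_n\in W_n$ whenever $x_n\in Q_0$. By \eqref{eq_kapl}, the weak closure of
$$D:=\bigcup\{A_n\colon k_n=0\}$$
contains $Q_0$. Hence $D$ is weakly dense in $B$.

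It remains to show that every $u\in D$ is a Daugavet-point for the new norm. By \eqref{eq_first}, $\psi_k(u)=1$ for some $k$, so $u$ is a unit vector. Let $S$ be a slice of $B$, and pick $x\in S\cap Q_0$. Consider a large $n$ with $(x_n,k_n)=(x,k)$, so that $u$ and $\psi_k$ were created before step $n$. The convex hull of $A_n$ is within $1/n$ of $x$. If $n$ is large enough it meets $S$, and then some $y_i\in A_n$ belongs to $S$. Since $u\in F_n$, we have $\varphi_i(u)=n/(n+3)$, and \eqref{eq_second} yields
$$\varphi_i(u-y_i)\ge\frac{2n-1}{n+3}.$$
As $|\varphi_i|\le1$ on $B$ and $n$ can be arbitrarily large, $u$ is a Daugavet-point.
\end{proof}

\section{Characterization of the Radon--Nikod\'ym property}
We now come to the main result.

\begin{thm}\label{thm_main}
For a separable Banach space $X$, the following are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $X$ fails the RNP;
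\item $X$ has an equivalent norm whose unit ball is the closed convex hull of its Daugavet-points;
\item $X$ has an equivalent norm whose unit ball is the closed convex hull of its $\Delta$-points.
\end{enumerate}
\end{thm}

In view of Theorem~\ref{thm_dense}, the case to be studied is that of a separable space $X$ with the CPCP and without the RNP. We fix such a space for the next two lemmas, which produce a bush with almost biorthogonal functionals. They adapt classical ideas from the comparison of the RNP with the Krein--Milman property (see \cite{BR}, \cite{Sch}, and the complemented bushes of \cite{Ho}). We give full proofs of the form that we need.

Fix a non-empty closed convex set $C\subseteq B_X$ and $\eta>0$ such that all slices of $C$ have diameter greater than $5\eta$. Let $\widetilde C$ be the weak$^*$ closure of $C$ in $X^{**}$, and let $\mathcal E$ be the set of its extreme points. By a \emph{cell} we mean a convex weak$^*$ open subset of $X^{**}$ that meets $\mathcal E$. Every cell meets $C$. We use Choquet's lemma (see \cite{FHHMZ}): the weak$^*$ slices of $\widetilde C$ that contain a given $\xi\in\mathcal E$ form a base of weak$^*$ neighbourhoods of $\xi$ in $\widetilde C$. For $g\in X^*$ and $\alpha>0$ we write
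$$H(g,\alpha):=\big\{\xi\in X^{**}\colon\xi(g)>\textstyle\sup_Cg-\alpha\big\}.$$

\begin{lem}\label{lem_cells}
Let $W$ be a cell.
\begin{enumerate}[label={(\arabic*)}]
\item For every finite-dimensional subspace $F\subseteq X^{**}$ there are $\xi\in W\cap\mathcal E$ and $f\in X^*$ such that $f$ vanishes on $F$, $\xi(f)=1$ and $\|f\|\le1/\eta$.
\item For every $\varepsilon>0$ there are cells $W_1,\ldots,W_m\subseteq W$ and $\lambda_1,\ldots,\lambda_m\in(0,1/10]$ with sum $1$ such that $\diam\sum_j\lambda_j(W_j\cap C)<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Since $F$ is weak$^*$ closed, it suffices to find $\xi\in W\cap\mathcal E$ with $\dist(\xi,F)>\eta$. Suppose that there is none. By Lemma~\ref{lem_cover} and Choquet's lemma, there are $g$, $\alpha$ and a closed ball $D\subseteq X^{**}$ of radius $2\eta$ such that $\emptyset\ne\mathcal E\cap H(g,\alpha)\subseteq D$. The sets $\widetilde C\cap D$ and $\widetilde C\setminus H(g,\alpha)$ are convex and weak$^*$ compact, and they cover $\mathcal E$. By the Krein--Milman theorem, $\widetilde C$ is the convex hull of their union.

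When a point of the slice $C\cap H(g,\alpha\eta/4)$ is written as a convex combination of points of these two sets, the second set receives weight less than $\eta/4$. So the point is within $\eta/2$ of $D$. Hence this slice has diameter at most $5\eta$, a contradiction.

(2). By Choquet's lemma, $\widetilde C\cap H(g,\alpha)\subseteq W$ for some $g$ and $\alpha$. Applying the CPCP to $C\cap H(g,\alpha/2)$, we find a weak$^*$ open set $U\subseteq H(g,\alpha/2)$ such that $U\cap C$ is non-empty and has diameter less than $\varepsilon/2$. By the Krein--Milman theorem, $U$ contains a convex combination $\sum_j\mu_j\xi_j$ with $\mu_j>0$ and $\xi_j\in\mathcal E$. Choose cells $V_j\ni\xi_j$ with $\sum_j\mu_jV_j\subseteq U$.

Let $J:=\{j\colon\xi_j\in H(g,\alpha)\}$ and $\mu:=\sum_{j\in J}\mu_j$. Since $U\subseteq H(g,\alpha/2)$, we have $\mu>1/2$. For $j\in J$ the set $W_j:=V_j\cap W$ is a cell. A translate of $\sum_{j\in J}\mu_j(W_j\cap C)$ lies in $U\cap C$, so
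$$\diam\sum_{j\in J}\frac{\mu_j}{\mu}(W_j\cap C)<\varepsilon.$$
Finally, list each $W_j$ ten times with weight $\mu_j/(10\mu)$. By convexity this does not change the sum.
\end{proof}

In a rooted tree $T$, we write $|t|$ for the level of a node $t$ and $\suc(t)$ for the set of its immediate successors. The notation $r\succeq t$ means that $r$ is $t$ or a descendant of $t$.

\begin{lem}\label{lem_bush}
There are a finitely branching rooted tree $T$, points $x_t\in C$ for $t\in T$ and, for $|t|\ge1$, functionals $f_t\in X^*$ and numbers $\lambda_t\in(0,1/10]$ and $\varepsilon_t>0$ with $\sum_t\varepsilon_t\le1/2$, such that:
\begin{enumerate}[label={(\arabic*)}]
\item $\sum_{s\in\suc(t)}\lambda_s=1$ and $x_t=\sum_{s\in\suc(t)}\lambda_sx_s$ for all $t\in T$;
\item $|f_t(x_r)-1|\le\varepsilon_t$ if $r\succeq t$, $|f_t(x_r)|\le\varepsilon_t$ if $r$ and $t$ are incomparable, and $-\varepsilon_t\le f_t(x_r)\le1+\varepsilon_t$ for all $r$;
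\item $\|f_t\|\le1/\eta$, and $f_t\to0$ in the weak$^*$ topology as $|t|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_1\subseteq X_2\subseteq\cdots$ be finite-dimensional subspaces with dense union in $X$. We build $T$ level by level, together with cells $W_t$ that decrease along the branches. The cell of the root is $X^{**}$.

Suppose that level $n-1$ is complete. Apply Lemma~\ref{lem_cells}(2) to each of its cells $W_t$. This defines the nodes $s\in\suc(t)$, their weights $\lambda_s$, and cells $W_s\subseteq W_t$ with
\begin{equation}\label{eq_small}
\diam\sum_{s\in\suc(t)}\lambda_s(W_s\cap C)<2^{-n}.
\end{equation}
If level $n$ has $m$ nodes, put $\varepsilon_t:=2^{-n-1}/m$ for each of them. Now treat the nodes $t$ of level $n$ in turn. Choose a point of $\mathcal E$ in each of the current cells of level $n$, and let $F$ be spanned by these points and $X_n$. Let $f_t$ be given by Lemma~\ref{lem_cells}(1) for $W_t$ and $F$. For every $s$ of level $n$, replace $W_s$ by
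$$\{\xi\in W_s\colon|\xi(f_t)-\delta_{st}|<\varepsilon_t\},$$
where $\delta_{st}$ is the Kronecker symbol. These sets are still cells, and \eqref{eq_small} is preserved. This completes level $n$. Condition (3) holds because $f_t$ vanishes on $X_{|t|}$.

For $r\succeq t$, let $\lambda_{r|t}$ be the product of the $\lambda_s$ over all $s\ne t$ with $r\succeq s\succeq t$. The non-empty sets
$$\sum_{r\succeq t,\ |r|=n}\lambda_{r|t}(W_r\cap C),\qquad n\ge|t|,$$
decrease with $n$ by convexity, and their diameters tend to $0$ by \eqref{eq_small}. Let $x_t$ be the only common point of their norm closures. Then (1) holds, and $x_t$ lies in the norm closure of $W_t\cap C$. The latter gives (2) for $|r|\ge|t|$. If $|r|<|t|$, then $x_r$ is a convex combination of the points $x_s$ with $s\succeq r$ and $|s|=|t|$, and (2) follows.
\end{proof}

We now turn this bush into a unit ball.

\begin{proof}[Proof of Theorem \ref{thm_main}]
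$(ii)\Rightarrow(iii)$ holds because Daugavet-points are $\Delta$-points.

$(iii)\Rightarrow(i)$. Every slice of the new unit ball contains a $\Delta$-point, so it has diameter~$2$.

$(i)\Rightarrow(ii)$. By Theorem~\ref{thm_dense} we may assume that $X$ has the CPCP, so Lemma~\ref{lem_bush} applies. Every node of $T$ has at least ten immediate successors, so there are pairwise incomparable nodes $t_1,t_2,\ldots$ The elements of $A:=\bigcup_k\suc(t_k)$ are also pairwise incomparable.

We first perturb the bush so that the functionals $f_p$, $p\in A$, become exactly constant on the subtrees with roots in $A$. Consider the operator
$$J\colon\ell_1(A)\to\ell_1(A),\qquad Ja:=\Big(f_p\Big(\sum_{s\in A}a_sx_s\Big)\Big)_{p\in A}.$$
By Lemma~\ref{lem_bush}(2), $\|J-I\|\le\sum_{p\in A}\varepsilon_p\le1/2$. So $\|J^{-1}\|\le2$, and there are $e_s\in X$ with $\|e_s\|\le2$ and $f_p(e_s)=\delta_{ps}$ for all $p,s\in A$. For $s\in A$ and $r\succeq s$, put
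$$y_r:=x_r-\sum_{p\in A}\big(f_p(x_r)-\delta_{ps}\big)e_p.$$
Then
\begin{equation}\label{eq_y}
f_p(y_r)=\delta_{ps}\quad\text{for }p\in A,\qquad\text{and}\qquad y_r=\sum_{q\in\suc(r)}\lambda_qy_q.
\end{equation}
All differences $y_r-x_r$ lie in the norm compact set $\Gamma:=\{\sum_{p\in A}a_pe_p\colon|a_p|\le\varepsilon_p\}$. By Lemma~\ref{lem_bush}(3), the numbers $\kappa_r:=\varepsilon_r+\sup_\Gamma|f_r|$ tend to $0$ as $|r|\to\infty$. Whenever $y_r$ and $y_q$ are defined, Lemma~\ref{lem_bush}(2) gives
\begin{equation}\label{eq_kappa}
\begin{gathered}
f_r(y_r)\ge1-\kappa_r,\qquad-\kappa_r\le f_r(y_q)\le1+\kappa_r,\\
|f_r(y_q)|\le\kappa_r\quad\text{if $r$ and $q$ are incomparable.}
\end{gathered}
\end{equation}

Let $(u_k)$ be a dense sequence in $\frac{\eta}{10}B_X$. For $k\in\N$ and $s\in\suc(t_k)$, set
$$v_k:=u_k-\sum_{p\in\suc(t_k)}\lambda_py_p,\qquad K_s:=\{v_k+y_r\colon r\succeq s\},$$
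and define
$$B:=\clconv\bigcup_{s\in A}\big(K_s\cup(-K_s)\big).$$
The set $B$ is bounded, and it contains $u_k=\sum_{s\in\suc(t_k)}\lambda_s(v_k+y_s)$ for every $k$. Hence it is the unit ball of an equivalent norm. It suffices to show that all points of the sets $K_s$ are Daugavet-points for this norm.

We have $|f_t(u_l)|\le1/10$ and $\lambda_t\le1/10$ for all $t$ and $l$. Thus \eqref{eq_y} and \eqref{eq_kappa} give
\begin{equation}\label{eq_v}
|f_p(v_l)|\le\frac15\quad\text{and}\quad|f_r(v_l)|\le\frac15+\kappa_r\qquad\text{for }p\in A,\ r\succeq p,\ l\in\N.
\end{equation}
In particular, for $p,s\in A$ the functional $f_p$ is constant on $K_s$, with value within $1/5$ of $\delta_{ps}$.

Fix $s\in\suc(t_k)$ and $x\in K_s$. The functional $\psi:=f_s/(1+f_s(v_k))$ equals $1$ on $K_s$ and has modulus at most $1/4$ on the other sets $K_p$. So $x$ is a unit vector. Let $S$ be a slice of $B$. It meets $K_p$ or $-K_p$ for some $p\in A$, which leaves three cases.

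If $S$ meets $-K_s$, then $\psi$ shows that $S$ contains a point at distance $2$ from $x$.

Suppose that $S$ meets $\sigma K_p$, where $p\ne s$ and $\sigma=\pm1$. We look for $\varphi=\alpha f_s+\beta f_p$ that equals $1$ on $K_s$ and $-\sigma$ on $K_p$. This is a $2\times2$ linear system whose matrix differs from the identity by at most $1/5$ in each entry. It has a solution with $|\alpha|,|\beta|\le5/3$. On the remaining sets $K_q$ we get $|\varphi|\le2/3$. Hence $|\varphi|\le1$ on $B$, and every point of $\sigma K_p$ is at distance $2$ from $x$.

Finally, suppose that $S$ meets $K_s$. By \eqref{eq_y}, if $v_k+y_r\in S$, then $v_k+y_q\in S$ for some $q\in\suc(r)$. So $v_k+y_r\in S$ for nodes $r\succeq s$ of arbitrarily high level. For these nodes let
$$\varphi_r:=\psi-2f_r.$$
By \eqref{eq_kappa} and \eqref{eq_v},
\begin{align*}
|\varphi_r|&\le1+2\kappa_r+2|f_r(v_k)|&&\text{on }K_s,\\
|\varphi_r|&\le\tfrac14+\tfrac25+4\kappa_r&&\text{on }K_p\text{ for }p\ne s.
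\end{align*}
Thus $\limsup\,\sup_B|\varphi_r|\le1$ as $|r|\to\infty$. On the other hand,
$$\varphi_r\big(x-(v_k+y_r)\big)=2f_r(y_r)+2f_r(v_k-x)\longrightarrow2.$$
Therefore $x$ is a Daugavet-point.
\end{proof}

The theorem has the following consequences for non-separable spaces.

\begin{cor}\label{cor_nonsep}
Let $X$ be a Banach space.
\begin{enumerate}[label={(\arabic*)}]
\item $X$ has the RNP if and only if no closed subspace of $X$ has an equivalent norm with a $1$-norming set of Daugavet-points.
\item If every separable subspace of $X$ lies in a separable complemented subspace, for instance if $X$ is weakly compactly generated, then the statements of Theorem~\ref{thm_main} are equivalent for $X$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(ii)\Rightarrow(iii)\Rightarrow(i)$ do not use separability. Since the RNP is determined by separable subspaces, (1) follows.

If $X$ is as in (2) and fails the RNP, then $X=Y\oplus Z$ with $Y$ separable and without the RNP. Renorm $Y$ by Theorem~\ref{thm_main}, and give $X$ the norm of $Y\oplus_\infty Z$. Every slice of $B_Y\times B_Z$ contains a set $S\times\{z\}$, where $S$ is a slice of $B_Y$. Hence the $1$-norming set $\Daug(Y)\times B_Z$ consists of Daugavet-points.
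\end{proof}

\begin{eks}\label{ex_JT}
The predual of the James tree space has a separable dual and the point of continuity property, but fails the RNP (see \cite{BR}). So the unit ball can be the closed convex hull of its Daugavet-points in an Asplund space that contains neither $c_0$ nor $\ell_1$, and in which every non-empty bounded set has non-empty relatively weakly open subsets of arbitrarily small diameter.
\end{eks}

We have not been able to remove the complementation hypothesis from Corollary~\ref{cor_nonsep}(2).

\begin{prob}
Does Theorem~\ref{thm_main} hold for all non-separable Banach spaces?
\end{prob}

\section{Spaces with the Radon--Nikod\'ym property and many Daugavet-points}
In this section we show that the constant $1$ implicit in Theorem~\ref{thm_main} cannot be lowered at all. The next result applies to every infinite-dimensional separable or reflexive space, in particular to $\ell_2$.

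\begin{thm}\label{thm_theta}
Let $X$ be a Banach space with an infinite-dimensional separable quotient, and let $\theta\in(0,1)$. Then $X$ has an equivalent norm for which the Daugavet-points form a $\theta$-norming set.
\end{thm}

From the renormings in \cite{AALMPPV} and \cite{HLPV} we borrow the idea of placing a point $x$ in the closed convex hull of points $x+e_i$, where $(e_i)$ is part of a biorthogonal system. We repeat this along a tree and contract by $\theta$ at every second level. The following lemma replaces weakly null sequences, which need not exist.

\begin{lem}\label{lem_biorth}
Let $Z$ be a closed subspace of infinite codimension in $X$. There is a biorthogonal system $(e_{k,i},e^*_{k,i})_{k,i\in\N}$ in $X\times Z^\perp$ such that $\sup_{k,i}\|e_{k,i}\|<\infty$, $\|e^*_{k,i}\|\le1$, and $0\in\clconv\{e_{k,i}\colon i\in\N\}$ for every $k$.
\end{lem}

\begin{proof}
Take a normalized basic sequence in $X/Z$. Lifting its vectors and extending its coefficient functionals, we get a biorthogonal system $(d_j,d_j^*)_{j\in\N}$ in $X\times Z^\perp$ in which both sequences are bounded. Partition $\N$ into blocks $G_{k,n}$, $k,n\in\N$, where $G_{k,n}$ has $n+1$ elements. In each block fix an index $j_0$, let $\bar d$ be the average of the $d_j$ over the block, and form the $n$ pairs
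$$(d_j-\bar d,\ d_j^*-d_{j_0}^*),\qquad j\in G_{k,n}\setminus\{j_0\}.$$
All these pairs together form a biorthogonal system. The $n$ vectors coming from $G_{k,n}$ have average $(\bar d-d_{j_0})/n$, which tends to $0$ as $n\to\infty$. It remains to enumerate, for each $k$, the pairs coming from $\bigcup_nG_{k,n}$, and to rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_theta}]
Let $X/Z$ be separable and infinite-dimensional. Choose $u_k\in\frac18B_X$ whose images in $X/Z$ are dense in the image of $\frac18B_X$. Then the closure of $\bigcup_k(u_k+B_Z)$ contains $\frac18B_X$.

Let $T$ be the set of non-empty finite sequences of natural numbers. For $t\in T$, let $|t|$ be its length, and for $|t|\ge2$ let $t^-$ be $t$ without its last term. By Lemma~\ref{lem_biorth} there is a biorthogonal system $(e_t,e_t^*)_{|t|\ge2}$ in $X\times Z^\perp$ with bounded vectors, with $\|e_t^*\|\le1$, and with $0\in\clconv\{e_s\colon s^-=t\}$ for every $t\in T$. Put $x_{(k)}:=u_k$ and, for $|t|\ge2$,
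$$x_t:=\begin{cases}\theta x_{t^-}+e_t,&\text{if $|t|$ is even},\\ x_{t^-}+e_t,&\text{if $|t|$ is odd}.\end{cases}$$
These vectors are bounded, because $\theta<1$. Let
$$D:=\{x_t\colon|t|\text{ even}\}+B_Z,\qquad G:=\{x_t\colon|t|\ge3\text{ odd}\}+B_Z,$$
and $B:=\clconv(G\cup(-G))$. By the choice of the vectors $e_t$, we have $D\subseteq\clconv G$, and $\theta x_t+B_Z\subseteq\clconv D$ whenever $|t|$ is odd. The case $|t|=1$ gives $\frac\theta8B_X\subseteq B$, so $B$ is the unit ball of an equivalent norm. The case $|t|\ge3$ gives
$$\theta B\subseteq\clconv\big(D\cup(-D)\big)\subseteq B.$$
Every slice of $B$ meets $G\cup(-G)$. It therefore suffices to show that each point of $D$ is at distance $2$ from each point of $G\cup(-G)$.

Let $s\ne t$ have length at least $2$, and let $\sigma=\pm1$. We will find $\varphi=\alpha e_s^*+\beta e_t^*$ with $\varphi(x_s)=1$, $\varphi(x_t)=\sigma$ and $|\varphi|\le1$ on $B$. As $\varphi$ vanishes on $Z$, this will finish the proof.

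For $|r|\ge2$, the vector $x_r$ is the sum of $e_r$ and of a combination, with coefficients in $[0,1]$, of one $u_k$ and of the $e_q$ indexed by proper initial segments $q$ of $r$. Thus the matrix of the system $\varphi(x_s)=1$, $\varphi(x_t)=\sigma$ has the form $P+E$. Here $P$ is triangular, with ones on the diagonal and entries in $[0,1]$, and the entries of $E$ have modulus at most $1/8$. As operators on $\ell_\infty^2$, they satisfy $\|P^{-1}\|\le2$ and $\|E\|\le1/4$. So there is a solution with $|\alpha|,|\beta|\le4$.

It follows that $|\varphi(u_k)|\le1$ for all $k$. If $|r|\ge2$ and $r\notin\{s,t\}$, then $\varphi(e_r)=0$, and so $|\varphi(x_r)|\le|\varphi(x_{r^-})|$. By induction on the length, $|\varphi(x_r)|\le1$ for all $r\in T$. Hence $|\varphi|\le1$ on $B$.
\end{proof}

The same phenomenon occurs among Lipschitz-free spaces, where the problem originated. For a pointed metric space $M$, let $\Lip_0(M)$ be the space of Lipschitz functions that vanish at the base point, normed by the Lipschitz constant. The Lipschitz-free space $\mathcal F(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta_p$, $p\in M$, and its dual is $\Lip_0(M)$ (see \cite{Weaver}). In \cite[Example~3.1]{V}, two points are joined by finer and finer chains whose lengths tend to the distance between them. We iterate this construction, losing a factor $\theta$ between consecutive iterations.

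\begin{eks}\label{ex_free}
Fix an integer $N\ge4$ and let $\theta:=1-2/N$. We construct a metric space $M$ such that $\mathcal F(M)$ is isomorphic to $\ell_1$ and $\Daug(\mathcal F(M))$ is $\theta$-norming.

Let $e$ be an oriented edge of length $\ell$ from $p$ to $q$. An \emph{$n$-detour with base $e$} is a path from $p$ to $q$ through new vertices, made of $n$ edges of length $\ell/(n-2)$ that are oriented along the path. Generation $0$ consists of one edge of length $1$. To each edge of an even generation attach one $n$-detour for every $n\ge4$. To each edge of an odd generation attach a single $N$-detour. The new edges form the next generation. We call an edge even or odd according to its generation.

Let $E$, $\mathcal P$ and $M$ be the sets of all edges, detours and vertices, and give $M$ the path distance. The detours can be added one at a time, each after its base. A detour is longer than its base, so adding it does not change the existing distances. Hence $M$ is a metric space.

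For an edge $e$ of length $\ell$ from $p$ to $q$, put $m_e:=(\delta_p-\delta_q)/\ell$. Then $\|f\|=\sup_{e\in E}|f(m_e)|$ for all $f\in\Lip_0(M)$, so
$$B_{\mathcal F(M)}=\clconv\{\pm m_e\colon e\in E\}.$$
For each $n$-detour $P$ with base $e$ we have
\begin{equation}\label{eq_rel}
\frac1n\sum_{e'\in P}m_{e'}=\frac{n-2}{n}\,m_e.
\end{equation}
By defining a function on one detour after another, we see that a bounded family $(a_e)_{e\in E}$ has the form $(f(m_e))_{e\in E}$ with $f\in\Lip_0(M)$ if and only if it satisfies the linear relations \eqref{eq_rel}.

Next we show that $\|m_{e_1}\pm m_{e_2}\|=2$ for any two distinct edges. It suffices to solve these relations with values in $[-1,1]$ and with prescribed values $a_{e_1},a_{e_2}\in\{-1,1\}$. Give the initial edge the value $0$, unless its value is prescribed. Go through the detours in order, giving all non-prescribed edges of a detour the same value, which is then determined by the relation. If an $n$-detour contains at most one prescribed edge, this value has modulus at most $1$, because $(n-2)+1=n-1$. If it contains both, then its base has value $0$, and the modulus is at most $2/(n-2)\le1$.

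By \eqref{eq_rel}, each $m_e$ with $e$ even is a limit of averages of vectors $m_{e'}$ with $e'$ odd. So every slice of the unit ball contains $m_{e'}$ or $-m_{e'}$ for some odd $e'$. Consequently $\pm m_e$ are Daugavet-points for all even $e$. By \eqref{eq_rel} again, $\theta m_{e'}$ is an average of such points whenever $e'$ is odd. Thus the Daugavet-points form a $\theta$-norming set.

It remains to identify $\mathcal F(M)$. Denote the unit vectors of $\ell_1$-spaces by $\mathbf 1_e$ and $\mathbf 1_P$. Let $Q\colon\ell_1(E)\to\mathcal F(M)$ be the quotient map with $Q\mathbf 1_e=m_e$, and define $R\colon\ell_1(\mathcal P)\to\ell_1(E)$ by
$$R\mathbf 1_P:=\frac1n\sum_{e'\in P}\mathbf 1_{e'}-\frac{n-2}{n}\,\mathbf 1_e$$
for each $n$-detour $P$ with base $e$. We saw that $\ker R^*$ is the range of $Q^*$, so the range of $R$ is a dense subspace of $\ker Q$.

Let $S\colon\ell_1(E)\to\ell_1(\mathcal P)$ send $\mathbf 1_e$ to $\mathbf 1_P$ if $e\in P$, and to $0$ if $e$ is the initial edge. Then $V:=I-SR$ satisfies $V\mathbf 1_P=\frac{n-2}{n}S\mathbf 1_e$. Of two detours in consecutive generations, one is an $N$-detour, so $\|V^2\|\le\theta<1$. Hence $SR$ is invertible, and the range of $R$ is closed and complemented. Therefore $\mathcal F(M)$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_1$, and so to $\ell_1$ by \cite{Pel}. In particular, it has the RNP.
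\end{eks}

Although the Daugavet-points of a space with the RNP can be almost $1$-norming, they are always topologically negligible.

\begin{prop}\label{prop_nowhere}
If $X$ has the RNP, then $\Daug(X)$ is nowhere dense in $B_X$ for the weak topology.
\end{prop}

\begin{proof}
Let $U$ be a non-empty relatively weakly open subset of $B_X$. Choose $x\in U$ with $\|x\|<1$ and a finite-rank projection $P$ such that $C:=B_X\cap(x+\ker P)\subseteq U$. Let $z$ be a denting point of $C$.

We claim that $z$ is a point of weak-to-norm continuity of $B_X$. If $y_\alpha\to z$ weakly in $B_X$, then $w_\alpha:=P(y_\alpha-z)\to0$ in norm. With $t_\alpha:=\|w_\alpha\|/(\|w_\alpha\|+1-\|x\|)$, the points $(1-t_\alpha)(y_\alpha-w_\alpha)+t_\alpha x$ belong to $C$ and converge weakly to $z$. So they converge in norm, and hence so does $(y_\alpha)$.

By Dubins' theorem \cite{D}, an extreme point of the intersection of $B_X$ with finitely many hyperplanes is a finite convex combination of extreme points of $B_X$. Thus $z=\lambda d+(1-\lambda)w$, where $\lambda\in(0,1]$, $w\in B_X$, and $d$ is an extreme point of $B_X$. The point $d$ inherits weak-to-norm continuity from $z$, so it is a denting point by \cite{LLT}. The set $\{y\in U\colon\|y-d\|<2\}$ is a weak neighbourhood of $z$ in $B_X$. It contains no Daugavet-points, since these are at distance $2$ from all denting points \cite[Proposition~3.1]{JRZ}.
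\end{proof}

Among separable spaces, Theorem~\ref{thm_dense} and Proposition~\ref{prop_nowhere} decide whether the Daugavet-points can be made weakly dense, except for the spaces that have the CPCP and fail the RNP.

\begin{prob}
Can the Daugavet-points be weakly dense in the unit ball of a space with the CPCP, for instance in a renorming of the space from Example~\ref{ex_JT}?
\end{prob}

\end{document}
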